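# Weyl type formulas and Littlewood complexes for general linear and orthosymplectic supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon's Weyl type formula gives the characters of the multiplicity spaces in a Howe duality with the group $GL_m$. Its later homological refinements also use a group whose representations are completely reducible. We remove this restriction. For all $GL(m|n)$ and $OSp(M|2n)$, and every simple module, typical or not, we prove a cancellation-free Weyl type formula and a Kostant type homology formula. Equivalently, we find the composition factors of the homology of every Littlewood complex. The total homology is always multiplicity-free. For $GL(m|n)$ we also determine its whole submodule lattice.

## 1. Previous results and what is new

Let $\mathcal A,\mathcal B$ be at most countable $\mathbb Z_2$-graded sets, let $S_\mu$ denote super Schur functions, and put
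$$\Delta_{\mathcal A/\mathcal B}=\prod_{|a|=|b|}(1-x_ax_b^{-1})\prod_{|a|\ne|b|}(1+x_ax_b^{-1})^{-1}.$$
Let $V=\mathbb C^{m|n}$, let $\mathbf S_\mu$ denote Schur functors, and let $L(\lambda)$ be a simple $GL(m|n)$-module. Define
$$S_\lambda^{\mathcal A/\mathcal B}=\sum_{\mu,\nu}[\mathbf S_\mu V\otimes \mathbf S_\nu V^*:L(\lambda)]\;S_\mu(\mathbf x_{\mathcal A})S_\nu(\mathbf x_{\mathcal B}^{-1}).$$
For $n=0$ this is Kwon's function [K, Proposition 2.3]. His main theorem, which recovers a formula of Cheng and Zhang [CZ], states that for $n=0$
$$S_\lambda^{\mathcal A/\mathcal B}=\Delta_{\mathcal A/\mathcal B}^{-1}\sum_{w\in\mathcal W}(-1)^{\ell(w)}S_{\lambda^{w,+}}(\mathbf x_{\mathcal A})S_{\lambda^{w,-}}(\mathbf x_{\mathcal B}^{-1}).\tag{1}$$
Here $\mathcal W$ is a set of coset representatives in bijection with partitions, length corresponding to size.

The strongest extensions of (1) that I know are homological.

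- Cheng–Kwon [CK] and Cheng–Kwon–Wang [CKW] lifted (1) to Kostant homology and treated orthogonal and symplectic groups as well. This extends work of Enright [En].
- Sam, Snowden and Weyman [SSW] computed the homology of all Littlewood complexes of the classical groups. It is zero, or a single simple module in a single degree.
- Sam and VandeBogert [SV] studied Littlewood complexes for $OSp(1|2n)$.

All these groups have semisimple representation categories. For general $GL(m|n)$ there are results at the level of characters. The Euler characteristics of Littlewood complexes are the composite supersymmetric Schur functions. They are related to the characters of indecomposable mixed tensors by a unitriangular matrix [CW], and they are irreducible characters in various cases [MV, He, Bi]. Sergeev [Se] studies the transition between irreducible characters and the related Euler characters.

This paper treats the non-semisimple case in full.

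- **Theorem A** computes the composition factors of the homology of every Littlewood complex of $GL(m|n)$, degree by degree.
- **Theorem B** extends (1) and its homological lift to all $m,n,\lambda$.
- **Theorem C** determines all submodules of this homology.
- **Corollary D** says exactly when a composite supersymmetric Schur function is, up to sign, an irreducible character.
- **Theorem E** gives the homology and the Weyl type formula for all $OSp(M|2n)$.

To my knowledge these results are new outside the semisimple cases. The proofs do not use (1) or the earlier homology computations. Reduction to typical weights by translation functors is an idea used for projective modules in [Br, BS, GS]. The Casimir argument in Lemma 2 goes back to Kostant.

## 2. Results for $GL(m|n)$

Put $G=GL(m|n)$ and $d=m-n$. As in [BS], the parity of a vector in a $G$-module is determined by its weight.

Let $E,F$ be vector spaces of large dimension, and put $\mathscr S=\operatorname{Sym}(V\otimes E\oplus V^*\otimes F)$. The quadratic $G$-invariants form a copy of $E\otimes F$. Their Koszul complex decomposes as
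$$\mathcal K_\bullet=\mathscr S\otimes\Lambda^\bullet(E\otimes F)=\bigoplus_{\gamma=(\alpha,\beta)}\mathbf S_\alpha E\otimes\mathbf S_\beta F\otimes C_\bullet(\gamma),\tag{2}$$
summed over pairs of partitions. The *Littlewood complex* $C(\gamma)$ has terms
$$C_k(\gamma)=\bigoplus_{|\zeta|=k}\mathbf S_{\alpha/\zeta}V\otimes\mathbf S_{\beta/\zeta'}V^*.$$
Write $H_k(\gamma)$ for its homology and $H(\gamma)=\bigoplus_kH_k(\gamma)$.

### Diagrams

The *diagram* of a pair of subsets $X,Y\subset\mathbb Z$ labels each integer by

- $>$ if it lies only in $X$, and $<$ if it lies only in $Y$;
- $1$ if it lies in both, and $0$ if it lies in neither.

The *core* consists of the symbols $>,<$ with their positions. We identify it with the function $\mathbf 1_X-\mathbf 1_Y$. The remaining labels form the *word*.

A dominant weight $\lambda$ and a pair $\gamma=(\alpha,\beta)$ have the diagrams given by
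$$X_\lambda=\{\lambda_i+1-i\}_{1\le i\le m},\qquad Y_\lambda=\{j-m-\lambda_{m+j}\}_{1\le j\le n},$$
$$X_\gamma=\{\alpha_i+1-i\}_{i\ge1},\qquad Y_\gamma=\{\beta'_j+1-j-d\}_{j\ge1}.$$
We identify $\lambda$ and $\gamma$ with their diagrams.

In the word of $\lambda$, repeatedly join a neighbouring pair $10$ by a *cap*, ignoring letters already joined. This gives $r$ caps, where $r=|X_\lambda\cap Y_\lambda|$ is the atypicality of $\lambda$. The unjoined non-core positions are the *rays* of $\lambda$. To *flip* a cap is to change the labels $0\leftrightarrow1$ at both of its ends.

Call $\gamma$ and $\lambda$ **compatible** if they have the same core and $\gamma$ has different labels at the two ends of every cap of $\lambda$. In that case put
$$\deg(\gamma,\lambda)=\#\{\,i<j\text{ rays of }\lambda:\ \gamma\text{ has }0\text{ at }i\text{ and }1\text{ at }j\,\}.$$

**Theorem A.** *The multiplicity $[H_k(\gamma):L(\lambda)]$ is $1$ if $\gamma,\lambda$ are compatible and $k=\deg(\gamma,\lambda)$. Otherwise it is $0$.*

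We can list the $\gamma$ compatible with a given $\lambda$. Number the rays $\cdots<u_0<u_1<\cdots$ so that $u_j=j-m$ for $j\ll0$. Let $\kappa$ be a partition, and let $\epsilon$ be one of the $2^r$ sets consisting of one end of each cap. Let $(\lambda^{\kappa,\epsilon,+},\lambda^{\kappa,\epsilon,-})$ be the pair of partitions that has the core of $\lambda$ and has its $1$'s exactly at
$$\epsilon\cup\{u_{\kappa_i+1-i}:i\ge1\}.$$
For a compatible $\gamma$, the sets $X_\gamma$ and $Y_\gamma$ contain exactly $m$ and $n$ non-rays, respectively. Hence this construction gives each compatible $\gamma$ exactly once. Its degree is $|\kappa|$.

Let $P(\lambda)$ be the projective cover of $L(\lambda)$. The multiplicity space $M_\lambda=\operatorname{Hom}_G(P(\lambda),\mathscr S)$ is a module over the Howe dual algebra $\mathfrak{gl}(E\oplus F^*)$. In this algebra $\mathfrak u=E\otimes F$ is the abelian nilradical of a parabolic subalgebra.

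**Theorem B.** *For all $m,n$, all dominant $\lambda$ and all $\mathcal A,\mathcal B$,*
$$S_\lambda^{\mathcal A/\mathcal B}=\frac{1}{\Delta_{\mathcal A/\mathcal B}}\sum_{\kappa}(-1)^{|\kappa|}\sum_\epsilon S_{\lambda^{\kappa,\epsilon,+}}(\mathbf x_{\mathcal A})\,S_{\lambda^{\kappa,\epsilon,-}}(\mathbf x_{\mathcal B}^{-1}).$$
*Moreover, functorially in the superspaces $E,F$,*
$$H_k(\mathfrak u;M_\lambda)=\operatorname{Tor}_k^{\operatorname{Sym}(E\otimes F)}(M_\lambda,\mathbb C)\cong\bigoplus_{|\kappa|=k}\ \bigoplus_\epsilon\mathbf S_{\lambda^{\kappa,\epsilon,+}}E\otimes\mathbf S_{\lambda^{\kappa,\epsilon,-}}F.$$

For $n=0$ there are no caps, and the first formula is (1).

Now fix $\gamma$, and form a directed graph on the weights compatible with it. Suppose $\lambda,\mu$ are two such weights and $\mu$ is obtained by flipping one cap $(a,b)$ of $\lambda$, where $a<b$. Draw $\lambda\to\mu$ if $\gamma$ reads $01$ at $(a,b)$, and $\mu\to\lambda$ if it reads $10$.

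**Theorem C.** *Taking composition factors is a bijection from the submodules of $H(\gamma)$ to the sets of vertices that are closed under following arrows.*

Let $s_\gamma=\sum_k(-1)^k\operatorname{ch}C_k(\gamma)$ be the composite supersymmetric Schur function. Let $r(\gamma)$ be $m$ minus the number of symbols $>$ in $\gamma$.

**Corollary D.** *We have $s_\gamma=\sum_\lambda(-1)^{\deg(\gamma,\lambda)}\operatorname{ch}L(\lambda)$, summed over compatible $\lambda$. It is zero if and only if $r(\gamma)<0$. It is $\pm$ an irreducible character if and only if either $r(\gamma)=0$, or $r(\gamma)>0$ and no $0$ of $\gamma$ lies to the left of a $1$.*

**Example.** For $GL(1|1)$, the weight $(c|{-c})$ has the single cap $(c,c+1)$. Take $\gamma=((2),(1,1))$, so that $X_\gamma=Y_\gamma=\{2,-1,-2,\dots\}$. The complex is
$$\mathbb C\to V\otimes V^*\to \operatorname{Sym}^2V\otimes\Lambda^2V^*.$$
The compatible weights have $c=2,1,-1$, with degrees $0,0,1$. So $H_1=L(-1|1)$, and $H_0$ is indecomposable of length two, with head $L(1|{-1})$ and socle $L(2|{-2})$. Unlike the classical case, the homology is neither semisimple nor concentrated in one degree.

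## 3. Cited facts about $GL(m|n)$

Fix $i\in\mathbb Z$. For a diagram $\xi$, let $\xi^{xy}$ be obtained by writing $x,y$ at positions $i,i+1$. Let $s_i\xi$ be obtained by exchanging the labels at these positions. Put $\theta_i=\mathbf 1_{\{i+1\}}-\mathbf 1_{\{i\}}$.

We use the following results from [Br] and [BS, Theorem 1.1 and §2]. Our symbols $>,<,1,0$ are the symbols $\times,\circ,\vee,\wedge$ of [BS].

**(F1)** Blocks are indexed by cores. We have $V\otimes-=\bigoplus_i T_i$ and $V^*\otimes-=\bigoplus_i T_i^*$. The functors $T_i,T_i^*$ are exact and biadjoint, and they change the core by $\theta_i$ and $-\theta_i$, respectively.

**(F2)** Let $x\in\{0,1\}$. If $\lambda$ reads ${>}x$ or $x{<}$ at $(i,i+1)$, then $T_iL(\lambda)\cong L(s_i\lambda)$ and $T_i^*L(s_i\lambda)\cong L(\lambda)$.

**(F3)** If $\lambda$ reads $10$ there, then $T_iL(\lambda)\cong L(\lambda^{<>})$, $T_i^*L(\lambda)\cong L(\lambda^{><})$ and $T_iP(\lambda^{><})\cong P(\lambda)$. If it reads $00$, $01$ or $11$, both functors kill $L(\lambda)$.

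The next two facts are needed only for Theorem C.

**(F4)** In terms of Kac modules, $[P(\lambda)]=\sum_\mu[K(\mu)]$, where $\mu$ runs over the weights obtained by flipping any set of caps of $\lambda$. The classes $[P(\lambda)]$ are linearly independent. The module $T_i^*K(\mu)$ is $K(\mu^{><})$ if $\mu$ reads $10$ or $01$, and zero if $\mu$ reads $00$ or $11$.

**(F5)** The module $P(\lambda)$ is also the injective hull of $L(\lambda)$. We have $\operatorname{Ext}^1(L(\lambda),L(\mu))=0$ unless one of $\lambda,\mu$ is obtained by flipping a single cap of the other.

## 4. Translating Littlewood complexes

Write $\alpha^+$ and $\alpha^-$ for partitions obtained from $\alpha$ by adding and by removing one box.

**Lemma 1.** *There is a long exact sequence of $G$-modules*
$$\cdots\to\bigoplus_{\beta^-}H_k(\alpha,\beta^-)\to V\otimes H_k(\alpha,\beta)\to\bigoplus_{\alpha^+}H_k(\alpha^+,\beta)\to\bigoplus_{\beta^-}H_{k-1}(\alpha,\beta^-)\to\cdots.$$
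*There is a similar sequence for $V^*$, with the roles of $\alpha$ and $\beta$ exchanged.*

*Proof.* In (2), replace $E$ by $E\oplus\mathbb C$ and take the part of degree one in the new coordinate. It contains the subcomplex $V\otimes\mathcal K_\bullet$, with quotient $F\otimes\mathcal K_{\bullet-1}$. Take the multiplicity space of $\mathbf S_\alpha E\otimes\mathbf S_\beta F$. The branching and Pieri rules give
$$0\to V\otimes C_\bullet(\alpha,\beta)\to\bigoplus C_\bullet(\alpha^+,\beta)\to\bigoplus C_{\bullet-1}(\alpha,\beta^-)\to0.$$
Pass to homology. For the second sequence, enlarge $F$ instead. ∎

**Lemma 2.** *Every composition factor of $H(\gamma)$ has the same core as $\gamma$.*

*Proof.* Let $\Omega$ be half the quadratic Casimir element of $\mathfrak{gl}(m|n)$, and let $\operatorname{ct}(\alpha)$ be the sum of the contents of the boxes of $\alpha$. We first show that $\Omega$ acts on $H(\gamma)$ by the scalar
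$$\omega(\gamma)=\tfrac d2(|\alpha|+|\beta|)+\operatorname{ct}(\alpha)+\operatorname{ct}(\beta).$$

Choose bases of $E$ and $F$, with matrix units $E_{aa'}$ and $F_{bb'}$. Let $q_{ab}$ be multiplication by the corresponding quadratic invariant in $\mathscr S$, and let $D_{ab}$ be the dual contraction operator. These operators are even and $G$-linear, and they satisfy the oscillator relations
$$[D_{ab},q_{a'b'}]=d\,\delta_{aa'}\delta_{bb'}+\delta_{bb'}E_{a'a}+\delta_{aa'}F_{b'b}.$$
Let $\varepsilon_{ab}$ and $\iota_{ab}$ be exterior and interior multiplication on $\Lambda=\Lambda^\bullet(E\otimes F)$. The Koszul differential is $\partial=\sum q_{ab}\otimes\iota_{ab}$. Put $h=\sum D_{ab}\otimes\varepsilon_{ab}$ and $Q=\sum q_{ab}D_{ab}$. On $\mathcal K_k$ the relations give
$$\partial h+h\partial=Q+dk+\sum E_{a'a}\otimes E_{aa'}+\sum F_{b'b}\otimes F_{bb'}.$$

On any polynomial $GL(E)\times GL(F)$-module, let $\tau$ act on the $(\alpha,\beta)$-isotypic part by $\operatorname{ct}(\alpha)+\operatorname{ct}(\beta)$. On tensor powers, $\tau$ is the sum of all transpositions of like factors. So the last two sums above equal $\tau_{\mathcal K}-\tau_{\mathscr S}-\tau_\Lambda$. Also $\tau_\Lambda=0$, because $\Lambda=\bigoplus_\zeta\mathbf S_\zeta E\otimes\mathbf S_{\zeta'}F$.

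On a tensor product of $N$ factors $V$ or $V^*$, the element $\Omega$ acts as $dN/2$, plus all transpositions of like factors, minus all contraction–insertion operators on unlike factors. Hence $\Omega=dN/2+\tau_{\mathscr S}-Q$ on the degree $N$ part of $\mathscr S$. Adding the two formulas gives
$$\Omega+\partial h+h\partial=\tfrac d2(N+2k)+\tau_{\mathcal K}.$$
On the $\gamma$-component of (2) the right side is $\omega(\gamma)$. This proves the claim.

Let $c_0$ be the core of the zero weight, which is also the core of $(\varnothing,\varnothing)$. On $L(\lambda)$, with core $c$, the element $\Omega$ acts by
$$\tfrac12(\lambda,\lambda+2\rho)=\tfrac12\sum_i(c(i)-c_0(i))\,i(i+d-1)=:\omega(c).$$
Thus $\omega(c+\theta_i)-\omega(c)=i+d/2$.

Adding a box of content $i$ to $\alpha$ moves an element of $X_\gamma$ from $i$ to $i+1$. Removing a box of content $-i-d$ from $\beta$ moves an element of $Y_\gamma$ from $i+1$ to $i$. Each operation adds $\theta_i$ to the core and adds $i+d/2$ to $\omega(\gamma)$. Hence $\omega(\gamma)=\omega(\operatorname{core}\gamma)$.

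Now induct on $|\alpha|+|\beta|$, starting from $H(\varnothing,\varnothing)=\mathbb C$. Suppose $\alpha\neq\varnothing$. Choose $\alpha^-$ and let $c'$ be the core of $(\alpha^-,\beta)$, so that $\gamma$ has core $c'+\theta_i$ for some $i$. By Lemma 1 for $(\alpha^-,\beta)$, induction and (F1), any composition factor of $H(\gamma)$ has core $c'+\theta_j$ for some $j$. The eigenvalue of $\Omega$ forces $j=i$. If $\alpha=\varnothing\ne\beta$, use the sequence for $V^*$ in the same way. ∎

Lemma 2 lets us split Lemma 1 into blocks. In the sequence containing $T_iH(\gamma)$, only two moves can contribute: an element of $X_\gamma$ from $i$ to $i+1$, and an element of $Y_\gamma$ from $i+1$ to $i$. For $T_i^*$ the moves are reversed. Inspecting the labels at $(i,i+1)$ gives the following.

**Lemma 3.** *The isomorphisms below preserve the homological degree.*

1. *If $\gamma$ reads ${>}x$ or $x{<}$ with $x\in\{0,1\}$, then $T_iH(\gamma)\cong H(s_i\gamma)$ and $T_i^*H(s_i\gamma)\cong H(\gamma)$.*
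2. *If $\gamma$ reads $10$ or $01$, then $T_iH(\gamma)\cong H(\gamma^{<>})$ and $T_i^*H(\gamma)\cong H(\gamma^{><})$. If it reads $00$ or $11$, both functors kill $H(\gamma)$.*
3. *If $\gamma$ reads $10$ or $01$, there is a long exact sequence*
$$\cdots\to H_k(\gamma^{10})\to T_iH_k(\gamma^{><})\to H_k(\gamma^{01})\to H_{k-1}(\gamma^{10})\to\cdots.\tag{3}$$

## 5. Proof of Theorem A

Put $p(\gamma,\lambda)=\sum_k[H_k(\gamma):L(\lambda)]\,t^k$. By Lemma 2 we need only consider pairs with equal cores. They satisfy three relations.

**(R1)** If exactly one of $i,i+1$ is a core position, then $p(s_i\gamma,s_i\lambda)=p(\gamma,\lambda)$.

**(R2)** Suppose $(i,i+1)$ is a cap of $\lambda$. If $\gamma$ has equal labels there, then $p(\gamma,\lambda)=0$. Otherwise
$$p(\gamma,\lambda)=p(\gamma^{><},\lambda^{><})=p(\gamma^{<>},\lambda^{<>}).$$

**(R3)** If $\lambda$ has no caps and $\gamma$ reads $01$ at $(i,i+1)$, then $p(\gamma,\lambda)=t\,p(\gamma^{10},\lambda)$.

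Relation (R1) follows from (F2) and Lemma 3(1).

For (R2), exactness and (F3) give
$$[N:L(\lambda)]=[T_i^*N:L(\lambda^{><})]=[T_iN:L(\lambda^{<>})]$$
for every $N$ in the block of $\lambda$. Now apply Lemma 3(2).

In (R3), the diagram $\gamma^{><}$ has $m+1$ symbols $>$. No weight has such a core, so $H(\gamma^{><})=0$ by Lemma 2. Then (3) gives the relation.

Let $\bar p(\gamma,\lambda)$ be $t^{\deg(\gamma,\lambda)}$ for compatible pairs and $0$ otherwise. It also satisfies (R1)–(R3). Indeed, (R1) changes neither word. Relation (R2) deletes one cap and preserves the other caps and the rays. Relation (R3) removes one inversion.

For $\lambda$ without caps, let $\gamma_\lambda$ be the unique compatible diagram of degree zero. The value $p(\gamma_\lambda,\lambda)$ does not change when two adjacent symbols of $\lambda$ are exchanged. For a core symbol and a $0$ this is (R1). For two different core symbols it is (R2), applied to $(\gamma_\lambda^{10},\lambda^{10})$. All weights without caps are finite permutations of one another. So this value is a fixed polynomial $p_0\in\mathbb N[t]$.

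We claim that $p=p_0\bar p$, and we induct on the number of caps.

Suppose $\lambda$ has no caps and $\deg(\gamma,\lambda)>0$. The word of $\gamma$ contains a neighbouring pair $01$. Make its positions adjacent by (R1) and apply (R3). This lowers the degree by one, and we repeat until it is zero.

Suppose $\lambda$ has caps. An innermost cap has only core symbols beneath it. Make its ends adjacent by (R1). Then (R2) either shows that $p$ and $\bar p$ both vanish, or reduces the number of caps. The claim follows.

Finally, $H(\varnothing,\varnothing)=\mathbb C$ gives
$$1=p_0\sum_\lambda\bar p((\varnothing,\varnothing),\lambda).$$
Hence $p_0=1$. ∎

## 6. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* The decomposition (2) is an identity of complexes of polynomial functors, so it holds for superspaces $E,F$ too. The exact functor $\operatorname{Hom}_G(P(\lambda),-)$ turns $\mathcal K$ into the Koszul complex computing $H_\bullet(\mathfrak u;M_\lambda)$. Theorem A and the list of compatible $\gamma$ in §2 give the homology formula.

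Now take $E,F$ even, and compute Euler characteristics in each polynomial degree. By the Cauchy formula,
$$\prod_{a,b}(1-x_ay_b)\sum_{\mu,\nu}[\mathbf S_\mu V\otimes\mathbf S_\nu V^*:L(\lambda)]\,s_\mu(x)s_\nu(y)=\sum_{\kappa,\epsilon}(-1)^{|\kappa|}s_{\lambda^{\kappa,\epsilon,+}}(x)s_{\lambda^{\kappa,\epsilon,-}}(y).$$
Apply the ring homomorphisms $s_\mu(x)\mapsto S_\mu(\mathbf x_{\mathcal A})$ and $s_\nu(y)\mapsto S_\nu(\mathbf x_{\mathcal B}^{-1})$. They send the product on the left to $\Delta_{\mathcal A/\mathcal B}$. ∎

*Proof of Corollary D.* The expansion follows from Theorem A. Irreducible characters are linearly independent, so it remains to count compatible weights. There are none if $r(\gamma)<0$.

If $r(\gamma)\ge0$, their cap diagrams are exactly those obtained by performing the following step $r(\gamma)$ times on the word of $\gamma$: join two neighbouring unequal letters and delete them. The step is always possible, since the word is $1$ far to the left and $0$ far to the right. The outcome is unique if $r(\gamma)=0$ or if the word is $\cdots1100\cdots$.

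In all other cases there are at least two outcomes. We may always choose a pair $10$, or we may begin with a pair $01$. ∎

## 7. Proof of Theorem C

Say that a module *contains* $L(\lambda)$ if $L(\lambda)$ is one of its composition factors. For $\lambda$ compatible with $\gamma$, let $N_\lambda$ be the image of a nonzero map $P(\lambda)\to H(\gamma)$. Since $H(\gamma)$ is multiplicity-free, $N_\lambda$ is the smallest submodule containing $L(\lambda)$.

Write $\mu\preceq\lambda$ if $N_\mu\subseteq N_\lambda$. This is a partial order, and its order ideals correspond bijectively to the submodules. We must show that the arrows generate it.

**Step 1: each arrow points downwards in this order.** Let $\lambda,\mu$ be compatible with $\gamma$, with $\mu$ obtained by flipping the cap $(a,b)$ of $\lambda$.

The caps of $\lambda$ beneath $(a,b)$ are also caps of $\mu$. Use the functors in the proofs of (R1) and (R2) to remove them and to make $a,b$ adjacent. Each functor is exact and takes $H(\gamma)$ to the homology for the modified diagram. It takes the multiplicities of $L(\lambda)$ and $L(\mu)$ in any submodule to the multiplicities of the modified simple modules in its image. So it suffices to treat $(a,b)=(i,i+1)$, where $\mu=\lambda^{01}$.

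In $\mu$, position $i+1$ is the left end of a cap $(i+1,l)$. Position $i$ is either a ray or the right end of a cap $(j,i)$. In the first case $l$ is a ray of $\lambda^{><}$. In the second case $(j,l)$ is a cap of $\lambda^{><}$. All other caps of $\mu$ and $\lambda^{><}$ agree.

By (F4), it follows that $[T_i^*P(\mu)]=[P(\lambda^{><})]$. Both modules are projective, so they are isomorphic. By (F3),
$$T_iT_i^*P(\mu)\cong P(\lambda).$$
By biadjunction, every map $P(\mu)\to T_iN$ and every map $T_iN\to P(\mu)$ therefore factors through $P(\lambda)$.

One of $\gamma^{01},\gamma^{10}$ is $\gamma$. The other has equal labels at $i+1$ and $l$, so its homology does not contain $L(\mu)$.

*Case $\gamma=\gamma^{01}$.* Take a nonzero map $P(\mu)\to H(\gamma)$. Its composite with the connecting map of (3) is zero, so it lifts to $T_iH(\gamma^{><})$. Hence it factors through $P(\lambda)$, and $\mu\preceq\lambda$.

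*Case $\gamma=\gamma^{10}$.* By (F5) there is a map $H(\gamma)\to P(\mu)$ that is nonzero on $N_\mu$. It kills the image of $H(\gamma^{01})$. By (3) and injectivity it extends to $T_iH(\gamma^{><})$, so it factors through $P(\lambda)$. Thus $\operatorname{Hom}_G(N_\mu,P(\lambda))\ne0$. So $N_\mu$ contains $L(\lambda)$, and $\lambda\preceq\mu$.

**Step 2: every covering relation is an arrow.** If $\lambda$ covers $\mu$, then $N_\lambda$ has a quotient that is a nonsplit extension with factors $L(\lambda)$ and $L(\mu)$. By (F5) the two weights are joined by an arrow. By Step 1 it is $\lambda\to\mu$. ∎

## 8. The orthosymplectic supergroups

Now let $V=\mathbb C^{M|2n}$ and let $G=OSp(M|2n)$ be the full, possibly disconnected, supergroup. Put $m=\lfloor M/2\rfloor$ and $d=M-2n$. Simple modules are taken up to parity shift.

The Koszul complex on the quadratic invariants defines the Littlewood complexes $C(\alpha)$:
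$$\operatorname{Sym}(V\otimes E)\otimes\Lambda^\bullet(\operatorname{Sym}^2E)=\bigoplus_\alpha\mathbf S_\alpha E\otimes C_\bullet(\alpha).$$
Let $H_k(\alpha)$ denote their homology.

### 8.1. Statement

We use the diagrams of [CH, §4]. Put $Z_\alpha=\{\alpha'_j+1-j-d/2\}_{j\ge1}$. The positions are the nonnegative elements of $d/2+\mathbb Z$. A position $i>0$ is labelled $>$, $<$, $1$ or $0$ according as $Z_\alpha\cap\{i,-i\}$ is $\varnothing$, $\{i,-i\}$, $\{i\}$ or $\{-i\}$.

Position $0$, if present, is labelled $>$ when $0\notin Z_\alpha$. Otherwise it carries a blank $\diamond$, which may be filled with either $0$ or $1$. Partitions correspond bijectively to the diagrams of this form that are eventually $0$ and satisfy $\#({>})-\#({<})=m-n$.

To draw the caps of a partition $\nu$, first join neighbouring pairs $01$ in its word repeatedly. The unjoined letters then read $1\cdots100\cdots$. Join the first remaining $1$ to the second, the third to the fourth, and so on. The other non-core positions are rays.

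*The caps do not depend on the first letter of the word.* Indeed, match the pairs $01$ in the rest of the word first. Whatever its value, the first letter is then joined to the first remaining $1$, if there is one. In particular, the filling of $\diamond$ does not affect the caps.

Call $\nu$ *admissible* if $\#(\text{caps})+\#({<})=n$. Admissible partitions index the simple $G$-modules $L_\nu$, as recalled in (O2) below. For their highest weights see [HNS].

Call $\alpha,\nu$ *linked* if they have the same core and their numbers of $1$'s have the same parity. Blanks, if present, are always filled so that the parities agree.

Call a linked pair **compatible** if, on each cap of $\nu$, the labels of $\alpha$ and $\nu$ agree at both ends or at neither end. Put
$$\deg(\alpha,\nu)=\#\{\,i<j\text{ rays of }\nu:\ \alpha\text{ has }1\text{ at }j\,\}.$$
These notions do not depend on which of the two allowed fillings is used.

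**Theorem E.** *Let $\nu$ be admissible. Then $[H_k(\alpha):L_\nu]$ is $1$ if $\alpha,\nu$ are compatible and $k=\deg(\alpha,\nu)$, and is $0$ otherwise. Consequently*
$$\sum_\mu[\mathbf S_\mu V:L_\nu]\,s_\mu(x)=\frac{\sum_{\alpha\text{ compatible with }\nu}(-1)^{\deg(\alpha,\nu)}s_\alpha(x)}{\prod_{a\le b}(1-x_ax_b)}.$$

The formula follows from the first assertion by Euler characteristics, as in §6. It specializes to any graded alphabet in the same way. We now prove the first assertion.

### 8.2. Cited facts

Let $\mathcal D$ be Deligne's category, the additive Karoubi envelope of the Brauer category with parameter $d$. We denote its generator also by $V$. It is a Krull–Schmidt category whose indecomposables $R(\nu)$ are indexed by all partitions.

**(O1)** ([CH, §§4–5], building on work of Martin and Cox–De Visscher.) Lifting idempotents identifies the split Grothendieck ring of $\mathcal D$ with that for a generic parameter. Let $e_\mu$ be the basis given by the generic simple objects. It is orthonormal for the form $\dim\operatorname{Hom}$, and
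$$[V]e_\mu=\sum e_{\mu^+}+\sum e_{\mu^-}.$$
Moreover $[R(\nu)]=\sum e_\mu$, summed over the $\mu$ obtained by flipping any set of caps of $\nu$.

**(O2)** ([LZ]; [CH, §7, in particular Lemmas 7.5 and 7.16].) The natural tensor functor $\Phi:\mathcal D\to\operatorname{Rep}G$ is full. The modules $\Phi R(\nu)$ with $\nu$ admissible are the indecomposable projective $G$-modules, each occurring once. Admissibility is the condition $k(\nu)=\min(m,n)$ of [CH]. We let $L_\nu$ be the head of $\Phi R(\nu)$.

Flips preserve linkage. So (O1) gives $\mathcal D=\bigoplus_\Gamma\mathcal D_\Gamma$, where $\Gamma$ runs over linkage classes.

### 8.3. Proof of Theorem E

The construction of $C(\alpha)$ makes sense in $\mathcal D$, and from now on we regard it there.

**Step 1: blocks.** Separating the cups in the target of a Brauer diagram shows that $\operatorname{Hom}_{\mathcal D}(V^{\otimes N},\operatorname{Sym}(V\otimes E))$ is free over $\operatorname{Sym}(\operatorname{Sym}^2E)$. Hence $\operatorname{Hom}_{\mathcal D}(R(\nu),C(\alpha))$ has homology only in degree zero, for every partition $\nu$.

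Littlewood's formula for generic orthogonal characters says that $\sum_k(-1)^k[C_k(\alpha)]=e_\alpha$. It applies here because lifting preserves Schur functors. By (O1), the degree zero homology therefore vanishes unless $\nu$ is linked to $\alpha$.

So the component of $C(\alpha)$ in any other class is a bounded complex on which every $\operatorname{Hom}_{\mathcal D}(R,-)$ is acyclic. Such a complex is contractible. We discard these components.

For $R\in\mathcal D$ and a bounded complex $C$ in $\mathcal D$, put
$$\langle R,C\rangle=\sum_kt^k\dim H_k\operatorname{Hom}_G(\Phi R,\Phi C).$$
By fullness, this pairing vanishes between different classes. For admissible $\nu$,
$$p(\alpha,\nu):=\sum_k[H_k(\alpha):L_\nu]\,t^k=\langle R(\nu),C(\alpha)\rangle.$$
Thus $p(\alpha,\nu)=0$ unless $\alpha$ and $\nu$ are linked.

**Step 2: translation.** For classes $\Gamma,\Gamma'$, let $T:\mathcal D_\Gamma\to\mathcal D_{\Gamma'}$ and $T^*:\mathcal D_{\Gamma'}\to\mathcal D_\Gamma$ be the components of $V\otimes-$. Since $V$ is self-dual, $\langle T^*R,C\rangle=\langle R,TC\rangle$.

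The proof of Lemma 1 gives a termwise split exact sequence
$$0\to V\otimes C_\bullet(\alpha)\to\bigoplus C_\bullet(\alpha^+)\to\bigoplus C_{\bullet-1}(\alpha^-)\to0.\tag{4}$$
Call the partitions $\alpha^\pm$ the *neighbours* of $\alpha$. If $\alpha\in\Gamma$ has exactly one neighbour $\tilde\alpha$ in $\Gamma'$, then (4) shows that $TC(\alpha)$ is homotopy equivalent to $C(\tilde\alpha)$. If it has none, then $TC(\alpha)$ is contractible.

Neighbours arise by moving one element of $Z_\alpha$ by one step. The complete list of local changes is as follows. Here $x\in\{0,1\}$, and $\sim$ joins neighbours.

- At $(i,i+1)$ with $i>0$: ${>}x\sim x{>}$ and $x{<}\sim{<}x$. Also each of $01,10$ is a neighbour of each of ${><},{<>}$.
- At $(0,1)$: ${>}0\sim\diamond{>}\sim{>}1$ and $\diamond0\sim{><}\sim\diamond1$.
- At position $1/2$: $0\sim1$.

**Step 3: relations.** For linked pairs with $\nu$ admissible, we claim that $p$ satisfies (R1), (R2) and (R3), with two conventions. In (R2), $\nu$ must read $01$ at $(i,i+1)$. Any equality that would put $<$ at position $0$ is omitted. We also claim:

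**(R4)** If the first position is not in the core, changing its label in both $\alpha$ and $\nu$ preserves $p$.

For even $d$, (R4) only changes the filling of the blanks.

Each instance of (R1), of (R2), and of (R4) for odd $d$ describes a local change $\mu\mapsto\tilde\mu$ from the class $\Gamma$ of $\nu$ to the class $\Gamma'$ of the admissible partition $\tilde\nu$. By the list in Step 2, $\tilde\mu$ is the only neighbour of $\mu$ in $\Gamma'$. The exception is (R2) with $\mu$ reading $00$ or $11$, when there is no such neighbour.

At $i=0$ these statements use the parity convention. Exactly one of ${>}0$ and ${>}1$ lies in a given class. The neighbour ${><}$ of $\diamond x$ lies in $\Gamma'$ exactly when the filled blank differs from $x$.

The change $\nu\mapsto\tilde\nu$ transports all caps, except the one deleted in (R2). In that case the two preimages of each $\tilde\mu$ differ by flipping the deleted cap. So (O1) gives $[T^*R(\tilde\nu)]=[R(\nu)]$, and hence $T^*R(\tilde\nu)\cong R(\nu)$. Therefore
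$$p(\alpha,\nu)=\langle R(\tilde\nu),TC(\alpha)\rangle.$$
By Step 2 this equals $p(\tilde\alpha,\tilde\nu)$, or $0$ in the exceptional case. This proves (R1), (R2) and (R4).

In (R3), the diagram $\alpha^{><}$ has $n+1$ symbols $<$. It is linked to no admissible partition, so $H_\bullet(\alpha^{><})=0$. Its neighbours in the class of $\nu$ are $\alpha^{01}$, with one more box, and $\alpha^{10}$, with one less. Apply $\Phi$ to (4) for $\alpha^{><}$. The long exact sequence gives (R3).

**Step 4: uniqueness.** Let $\bar p$ be $t^{\deg}$ on compatible pairs and $0$ otherwise. It satisfies (R1)–(R3) directly from the definitions. It satisfies (R4) because the first letter affects neither the caps nor the degree.

Consider the admissible $\nu$ whose word has only $0$'s. By (R1) we can move their core symbols away from position $0$. As in §5, (R1) and (R2) then show that $p(\nu,\nu)$ has one common value $p_0\in\mathbb N[t]$ on these $\nu$. Also $\bar p(\nu,\nu)=1$.

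Now take any linked pair. Use (R1) to move the core symbols to the right, rightmost first, until they lie beyond all the $1$'s of both diagrams.

If $\nu$ has a cap, its word either contains $01$ or begins with $11$. In the latter case (R4) turns $11$ into $01$. Then (R2) either shows that $p$ and $\bar p$ both vanish, or removes a cap. We repeat this procedure until $\nu$ has no caps.

If $\nu$ has no caps, its word is $000\cdots$ or $100\cdots$. Move the leftmost $1$ of $\alpha$ to the first position by (R3), and erase it by (R4). Repeat until $\alpha$ has no $1$. Parity then forces $\nu=\alpha$.

Hence $p=p_0\bar p$. Since $H_\bullet(\varnothing)=\mathbb C$, we get $p_0=1$ as in §5. ∎
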